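# From dominating reals to Hechler reals in Suslin ccc extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that a Suslin ccc forcing which adds an unbounded real adds a Cohen real. We prove in ZFC the analogue for dominating reals and Hechler reals, for every Suslin ccc forcing in which incompatibility of triples is analytic. This includes all Suslin ccc forcings with Borel meets, and hence all Borel ccc Boolean algebras. The Hechler real is a continuous image of the given dominating real, so the result passes to all subforcings.

## 1. Introduction

A forcing is *Suslin* if its set of conditions, its order and its incompatibility relation are analytic. Shelah [S1] showed that every Suslin ccc forcing which adds an unbounded real adds a Cohen real. The corresponding problem for dominating reals belongs to his programme of classifying these forcings [S2, §4].

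> **Problem.** Does a Suslin ccc forcing which adds a dominating real add a Hechler real?

**Previous results.** For such a forcing, Shelah's theorem gives a Cohen real over $V$. Truss [T] obtains a Hechler real from a dominating real $d$ and a Cohen real over $V[d]$, but Shelah's theorem does not provide the latter.

Positive answers are known for particular forcings. Palumbo [P, Proposition 5] treats tree Hechler forcing. Golshani, Horowitz and Shelah [GHS] treat a class of forcings $\mathbb Q^1_{\mathbf n}$. They also show that adding a Hechler real gives large cardinal strength to the associated regularity property over $\mathrm{ZF}+\mathrm{DC}_{\omega_1}$. I know of no earlier theorem that turns a dominating real into a Hechler real using only definability and the ccc.

Some definability is necessary. Mathias forcing relative to a Ramsey ultrafilter is ccc and adds a dominating real, but it adds no Cohen real.

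**New results.** Call a Suslin forcing *Suslin for triples* if the set of triples of conditions having no common extension is analytic. The usual definition requires this for pairs. The following forcings are Suslin for triples.

- Every Suslin forcing with a Borel function $\wedge$ giving a greatest lower bound of each compatible pair. Indeed, $p,q,r$ have no common extension iff $p\perp q$ or $(p\wedge q)\perp r$. This covers all Borel Boolean algebras.
- Every Suslin forcing in which pairwise compatible triples have a common extension. This covers the variants of Hechler forcing, and Mathias and Laver forcing relative to any analytic filter.
- Cohen, random, eventually different, amoeba and localization forcing, by inspection.

The class is also closed under finite products.

Tree Hechler forcing $\mathbb D_{\rm tree}$ consists of the trees in $\omega^{<\omega}$ that have a stem such that every node extending the stem has cofinitely many immediate successors. It is ordered by inclusion.

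**Theorem.** *Let $\mathbb P$ be ccc and Suslin for triples, and suppose that $\mathbb P$ forces $\dot d$ to be dominating over $V$. Then there is a continuous map $\Phi:\omega^\omega\to\omega^\omega$ in $V$ such that $\mathbb P$ forces $\Phi(\dot d)$ to be $\mathbb D_{\rm tree}$-generic over $V$.*

**Corollary A.** *Let $\mathbb P$ be ccc and Suslin for triples, and let $G$ be $\mathbb P$-generic. If $d\in V[G]$ is dominating over $V$, then $V[d]$ contains a Hechler real over $V$. Thus a complete subalgebra of the completion of $\mathbb P$ adds a dominating real if and only if it adds a Hechler real.*

*Proof.* Apply the Theorem below conditions forcing that a name for $d$ is dominating. By [P, Proposition 5], a $\mathbb D_{\rm tree}$-extension contains an ordinary Hechler real. ∎

**Corollary B.** *Let $\mathcal F$ be an analytic filter on $\omega$ containing the cofinite sets. Mathias forcing relative to $\mathcal F$ adds a Hechler real if and only if $\mathcal F$ is not $F_\sigma$.*

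*Proof.* By [CRZ], this forcing adds a dominating real iff $\mathcal F$ is not $F_\sigma$. Apply Corollary A. ∎

**Scope.** These results settle the Problem for forcings that are Suslin for triples and for all their subforcings, with no definability assumption on the subforcing. They do not settle it for every Suslin forcing: the case in which incompatibility is analytic for pairs but not for triples remains open. The assumption on triples is used only in Lemma 5.

**Method.** Palumbo [P] studies a name for a dominating real through the sets that stems *favour*. He finds a uniform bound on the behaviour of stems, and deduces that every dominating real in the extension by a nondecreasing Hechler real $h$ lies above a sandwich $z_0\circ h\circ z_1$.

We run this scheme in the opposite direction. A dominating real provides an abstract forcing with stems and a favouring relation. We prove a uniform bound, which is now a countable ordinal. The Hechler real is then a sandwich $z\circ g\circ\tau$. Here $g$ is an iterate of $d$, the function $z\in V$ is nondecreasing and finite-to-one, and $\tau$ lists the times at which an ordinal countdown along $g$ reaches zero.

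Favouring and its rank go back to [BD] and [BL]. Well-founded countdowns are used to study Hechler forcing in [GHS], building on [GS]. Using the ccc to find one ground-model coarsening that works for all conditions is an idea from [S1]. The main new step is Proposition 6(d): in any perfect family of conditions with a common stem, two can be brought together within a uniformly bounded ordinal time.

Standard descriptive set theory is quoted from [K]. We also use the theorem of Judah and Shelah [JS] that a Suslin ccc forcing, reinterpreted in any forcing extension, is still ccc. Smaller conditions are stronger, and "almost all" means "all but finitely many".

## 2. Favouring and boundedness

Let $S=\omega^{<\omega}$. For $s\in S$ and $f:S\to\omega$, put
$$H(s,f)=\{t\supseteq s:\ t(i)>f(t{\restriction}i)\text{ whenever }|s|\le i<|t|\},$$
$$[s,f]=\{x\in\omega^\omega:\ x{\restriction}n\in H(s,f)\text{ for all }n\ge |s|\}.$$
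If $t\in H(s,f)$, then $[t,f]\subseteq[s,f]$.

We say that $s$ *favours* $A\subseteq S$ if $A\cap H(s,f)\neq\emptyset$ for every $f$. Define $A^0=A$, and for $\alpha>0$ put
$$A^{<\alpha}=\bigcup_{\beta<\alpha}A^\beta,\qquad A^\alpha=A^{<\alpha}\cup\{s:\ s^\frown m\in A^{<\alpha}\text{ for infinitely many }m\}.$$
Let $\operatorname{rk}_A(s)$ be the least $\alpha$ with $s\in A^\alpha$, or $\infty$ if there is none. Enlarging $A$ does not increase ranks. A node of positive ordinal rank has infinitely many immediate successors of smaller rank.

The next two lemmas are standard boundedness arguments. Both use the fact that the set $\mathrm{WO}$ of well-orders of $\omega$ is not analytic.

**Lemma 1.** *Let $E\subseteq S\times\mathcal P(S)$ be analytic, and suppose that $s$ favours $A$ for every $(s,A)\in E$. Then there is $\delta<\omega_1$ with $\operatorname{rk}_A(s)<\delta$ for all $(s,A)\in E$.*

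*Proof.* Let $W$ be the set of linear orders $w$ on $\omega$ for which there are $(s,A)\in E$ and sets $X_n\subseteq S\setminus A$ such that:

- $s\in X_n$ for every $n$;
- if $k<_w n$ and $t\in X_n$, then $t^\frown m\in X_k$ for almost all $m$.

The set $W$ is analytic. Suppose that $w\in W$ has a descending sequence $n_0>_w n_1>_w\cdots$. For $t\in X_{n_i}$ of length $|s|+i$, let $f(t)$ bound those $m$ with $t^\frown m\notin X_{n_{i+1}}$. Let $f$ be $0$ elsewhere. Then $H(s,f)$ misses $A$, a contradiction.

So $W\subseteq\mathrm{WO}$, and there is $w\in\mathrm{WO}\setminus W$. Let $\delta$ be its order type, and let $|n|_w$ be the position of $n$ in $w$. If some $(s,A)\in E$ had $\operatorname{rk}_A(s)\ge\delta$, the sets $X_n=\{t:\operatorname{rk}_A(t)>|n|_w\}$ would witness $w\in W$. ∎

**Lemma 2.** *Let $X,Y$ be Polish, $E\subseteq X$ analytic and $R\subseteq X\times Y$ coanalytic. Suppose that the section $R_x$ is nonmeagre for every $x\in E$. Then some Borel $R'\subseteq R$ has the same property.*

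*Proof.* Take a Borel assignment of linear orders $L_{x,y}$ such that $(x,y)\in R$ iff $L_{x,y}\in\mathrm{WO}$. For a linear order $w$ on $\omega$, let
$$R^w=\{(x,y)\in R:\ w\text{ does not embed in }L_{x,y}\}.$$
This is coanalytic, uniformly in $w$. Category quantifiers preserve analyticity [K, 29.22], so
$$W=\{w:\ R^w_x\text{ is meagre for some }x\in E\}$$
is analytic. If $w$ is ill-founded, then $R^w=R$, so $W\subseteq\mathrm{WO}$. Choose $w\in\mathrm{WO}\setminus W$. The set $R^w$ consists of the pairs for which $L_{x,y}$ is a well-order shorter than $w$. It is therefore Borel, and we take $R'=R^w$. ∎

We shall also apply Lemma 2 with $Y$ countable and discrete, where "nonmeagre" means "nonempty".

## 3. Stems for an abstract forcing

Fix $\mathbb P$ and $\dot d$ as in the Theorem. Pulling the order back along a continuous surjection $\omega^\omega\to\mathbb P$, we may assume that $\mathbb P$ is $\omega^\omega$ with an analytic preorder. Compatibility of pairs and of triples is then both analytic and coanalytic, hence Borel.

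Call $x\in\omega^\omega$ *strongly dominating* if, for every $f:S\to\omega$ in $V$, we have $x(n)>f(x{\restriction}n)$ for almost all $n$. Define $g$ from $d$ by
$$g(0)=0,\qquad g(n+1)=g(n)+1+d(g(n)).$$

**Lemma 3.** *It is forced that $\dot g$ is strongly dominating.*

*Proof.* Given $f$, let $f'(m)$ be the maximum of $f$ on the strictly increasing sequences with all entries at most $m$. For large $n$,
$$g(n+1)>d(g(n))\ge f'(g(n))\ge f(g{\restriction}(n+1)).\qquad∎$$

Let $\mathrm{Pos}$ be the set of $(p,q,s)\in\mathbb P\times\mathbb P\times S$ such that, **for every $f$**, some common extension of $p$ and $q$ forces $\dot g\in[s,f]$. We think of $s$ as a stem shared by $p$ and $q$.

**Lemma 4.** *If a common extension of $p$ and $q$ forces $\dot g\in[s,f]$, then $(p,q,t)\in\mathrm{Pos}$ for some $t\in H(s,f)\setminus\{s\}$.*

*Proof.* Otherwise, for each $t\in H(s,f)\setminus\{s\}$ choose $f_t$ witnessing $(p,q,t)\notin\mathrm{Pos}$. Every node has finitely many initial segments. So there is $f^*$ with $f^*(u)\ge f_t(u)$ whenever $t\subseteq u$.

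Take a generic filter containing the given common extension. By Lemma 3, a sufficiently long initial segment $t$ of $g$ lies in $H(s,f)\setminus\{s\}$ and satisfies $g\in[t,f^*]\subseteq[t,f_t]$. Some common extension of $p$ and $q$ forces this, contrary to the choice of $f_t$. ∎

The definition of $\mathrm{Pos}$ is $\mathbf\Pi^1_2$ on its face. The ccc lowers its complexity.

**Lemma 5.** *$\mathrm{Pos}$ is coanalytic.*

*Proof.* For each $k$, fix a countable maximal antichain of conditions $a^k_i$ and nodes $u^k_i$ with $a^k_i\Vdash\dot g{\restriction}k=u^k_i$. Then $r\Vdash\dot g\in[t,f]$ iff $u^k_i\in H(t,f)$ whenever $k\ge|t|$ and $r$ is compatible with $a^k_i$. This is a Borel relation in $r,t,f$, and we use this Borel definition in all models below.

A *certificate for $f$* is a sequence $(r_n,t_n)_{n\in\omega}$ such that:

1. $r_n\Vdash\dot g\in[t_n,f]$ for every $n$;
2. for every $k$, the set $\{r_n:|t_n|\ge k\}$ is predense.

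Being a certificate for $f$ is a $\mathbf\Pi^1_1$ property. Given a certificate, some common extension of $p$ and $q$ forces $\dot g\in[s,f]$ if and only if
$$\exists n\ \big(t_n\in H(s,f)\text{ and }p,q,r_n\text{ have a common extension}\big).\tag{$*$}$$
For "if", use $[t_n,f]\subseteq[s,f]$. For "only if", choose $r_n$ compatible with the given extension and with $|t_n|\ge|s|$.

Condition $(*)$ is Borel, by the assumption on triples. It therefore suffices to find an analytic set $E$ of pairs $(f,\text{a certificate for }f)$ such that every $f_0:S\to\omega$ is pointwise below some $f$ occurring in $E$. For then $(p,q,s)\in\mathrm{Pos}$ iff $(*)$ holds for every member of $E$.

Let $M$ be the transitive collapse of a countable elementary submodel of a large $H(\theta)$ containing our real parameters. Identify $S$ with $\omega$, and let $f:S\to\omega$ be generic over $M$ for ordinary Hechler forcing. By [JS], $\mathbb P$ is ccc in $M[f]$.

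For each $p\in\mathbb P\cap M[f]$ and each $k$, Lemma 3 gives $r\le p$ and $t$ with $|t|\ge k$ and $r\Vdash\dot g\in[t,f]$. By $\mathbf\Sigma^1_1$ absoluteness, such $r,t$ exist in $M[f]$. Taking one maximal antichain for each $k$, we obtain a certificate for $f$ in $M[f]$. By $\mathbf\Pi^1_1$ absoluteness, it is a certificate in $V$.

Fix in $M$ a Hechler name for such a certificate. Let $E$ consist of the evaluations of the generic real and this name by all $M$-generic filters. Then $E$ is analytic.

It remains to find an $M$-generic $f\ge f_0$ for a given $f_0\in V$. Suppose that $(\sigma,b)\in M$ is a Hechler condition with $\sigma\ge f_0$ on the domain of $\sigma$, and that $D\in M$ is dense. Let $\Sigma\in M$ be the set of stems of conditions in $D$ below $(\sigma,b)$. The statement
$$\forall b'\ \exists\sigma'\in\Sigma\ \forall i\in[\,|\sigma|,|\sigma'|\,)\quad \sigma'(i)\ge b'(i)$$
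is $\mathbf\Pi^1_1$ and holds in $M$, so it holds in $V$. Taking $b'=f_0$, we can extend $(\sigma,b)$ into $D$ while keeping the stem above $f_0$. Starting from the empty stem and treating the countably many dense sets in turn produces $f$. ∎

## 4. A uniform bound

For a set $\mathcal B\subseteq\mathrm{Pos}$, write
$$B(p,q)=\{s:(p,q,s)\in\mathcal B\},\qquad B(p)=B(p,p).$$

**Proposition 6.** *There are a Borel set $\mathcal B\subseteq\mathrm{Pos}$ and an ordinal $0<\delta<\omega_1$ with the following properties.*

*(a) $B(p)\ne\emptyset$ for every $p$.*

*(b) $B(p,q)\subseteq B(p)\cap B(q)$.*

*(c) If $s\in B(p,q)$, then $\operatorname{rk}_{B(p,q)\setminus\{s\}}(s)<\delta$.*

*(d) Suppose that $\varphi:2^\omega\to\mathbb P$ is continuous and $s\in B(\varphi(x))$ for all $x$. Then $\operatorname{rk}_A(s)<\delta$, where $A=\bigcup_{x\ne y}B(\varphi(x),\varphi(y))$.*

*Proof.* We construct Borel sets $\emptyset=\mathcal B_0\subseteq\mathcal B_1\subseteq\cdots\subseteq\mathrm{Pos}$ satisfying four requirements.

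(i) For every $p$ there is $s$ with $(p,p,s)\in\mathcal B_{n+1}$.

(ii) If $(p,q,s)\in\mathcal B_n$, then $(p,p,s),(q,q,s)\in\mathcal B_{n+1}$.

(iii) For every $(p,q,s)\in\mathcal B_n$ and every $f$, there is $t\in H(s,f)\setminus\{s\}$ with $(p,q,t)\in\mathcal B_{n+1}$.

(iv) Suppose that $\varphi:2^\omega\to\mathbb P$ is continuous and that
$$Z=\{x:(\varphi(x),\varphi(x),s)\in\mathcal B_n\}$$
is nonmeagre. Then for every $f$ there is $t\in H(s,f)$ such that $\{(x,y):(\varphi(x),\varphi(y),t)\in\mathcal B_{n+1}\}$ is nonmeagre.

Given $\mathcal B_n$, we first check these requirements with $\mathrm{Pos}$ in place of $\mathcal B_{n+1}$. Requirement (ii) is immediate. Requirement (iii) follows from Lemma 4. So does (i), because by Lemma 3 some extension of $p$ forces $\dot g\in[s,0]$ for some $s$.

Suppose that (iv) fails for $\varphi,s,f$. Then
$$W=\bigcup_{t\in H(s,f)}\{(x,y):(\varphi(x),\varphi(y),t)\in\mathrm{Pos}\}$$
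is meagre. The Borel set $Z$ is comeagre in some nonempty open set. By Mycielski's theorem [K, 19.1], there is a Cantor set $C\subseteq Z$ with $(x,y)\notin W$ for all distinct $x,y\in C$. For each $x\in C$, choose $r_x\le\varphi(x)$ forcing $\dot g\in[s,f]$. By the ccc, $r_x$ and $r_y$ are compatible for some $x\neq y$. Lemma 4 gives $(x,y)\in W$, a contradiction.

We now reduce $\mathrm{Pos}$ to a Borel set. In (i), (iii) and (iv), the instances are respectively $p$, $(p,q,s,f)$ and $(\varphi,s,f)$. In each case they form a Borel subset of a Polish space. For (iv), use the space $C(2^\omega,\omega^\omega)$ and the fact that category quantifiers preserve Borel sets [K, 16.1].

The witnesses are respectively $s$, $t$ and $(t,x,y)$. They range over the discrete space $S$ or over $S\times2^\omega\times2^\omega$. By Lemma 5, the relation between instances and witnesses is coanalytic, and we have just shown that its sections are nonmeagre. Lemma 2 gives Borel subrelations with nonmeagre sections.

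The triples in $\mathrm{Pos}$ arising from these Borel subrelations form an analytic set. Add to it $\mathcal B_n$ and the triples required by (ii). The result is still an analytic subset of $\mathrm{Pos}$. By Lusin separation, it lies in a Borel subset $\mathcal B_{n+1}$ of $\mathrm{Pos}$. This completes the construction.

Let $\mathcal B=\bigcup_n\mathcal B_n$. Properties (a) and (b) hold. By (iii), each $s\in B(p,q)$ favours $B(p,q)\setminus\{s\}$. If $\{x:s\in B(\varphi(x))\}$ is nonmeagre, then the hypothesis of (iv) holds for some $n$, so $s$ favours
$$A_\varphi=\big\{t:\ \{(x,y):t\in B(\varphi(x),\varphi(y))\}\text{ is nonmeagre}\big\}.$$
These pairs $(s,B(p,q)\setminus\{s\})$ and $(s,A_\varphi)$ form the image of a Borel set under a Borel map. Lemma 1 gives a strict bound $\delta$ for all their ranks, which proves (c). Since the diagonal is meagre, $A_\varphi$ is contained in the set $A$ of (d). This proves (d). ∎

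## 5. The countdown

Fix $\mathcal B$ and $\delta$ as in Proposition 6. Let $\gamma=\delta+\delta$, and fix a surjection $e:\omega\to\gamma$ with $e(0)=0$. Define $c:S\to\gamma+1$ by $c(\emptyset)=\gamma$ and
$$c(s^\frown m)=\begin{cases}\max\{e(i):i\le m,\ e(i)<c(s)\}&\text{if }c(s)>0,\\ \gamma&\text{if }c(s)=0.\end{cases}$$
Along any branch, $c$ decreases strictly until it reaches $0$, and then restarts. If $\alpha<c(s)$, then $c(s^\frown m)\ge\alpha$ for almost all $m$.

For a finite or infinite sequence $x$, let $\rho(x)$ list, in order, the entries $x(n)$ for which $c(x{\restriction}n)=0$. We call these the *readings* of $x$. Every infinite sequence has infinitely many readings, and $\rho:\omega^\omega\to\omega^\omega$ is continuous.

**Lemma 7.** *If $c(s)>\beta+\operatorname{rk}_A(s)$, then there is $t\supseteq s$ in $A$ with $c(t)>\beta$ and $\rho(t)=\rho(s)$.*

*Proof.* Use induction on $\alpha=\operatorname{rk}_A(s)$. If $\alpha=0$, take $t=s$. Otherwise, infinitely many $m$ satisfy $\operatorname{rk}_A(s^\frown m)<\alpha$, and almost all $m$ satisfy $c(s^\frown m)\ge\beta+\alpha$. Choose $m$ with both properties. Then $c(s^\frown m)>\beta+\operatorname{rk}_A(s^\frown m)$. Also $\rho(s^\frown m)=\rho(s)$, because $c(s)>0$. Apply the induction hypothesis. ∎

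Call $(p,s)$ *ready* if $s\in B(p)$ and $c(s)>\delta$. For any $p$ and $s$, put
$$N(p,s)=\{m:\ \text{for some }t\supseteq s,\ (p,t)\text{ is ready and }\rho(t)=\rho(s)^\frown m\}.$$
These are the possible next readings after which $p$ can become ready. Readiness is a Borel property, and $N$ is a Borel map.

**Lemma 8.** *If $t\in B(p,q)$, then $N(p,t)\cap N(q,t)$ is infinite. In particular, every $p$ belongs to a ready pair.*

*Proof.* Put $A=B(p,q)$ and $L=\{u:\operatorname{rk}_A(u)<\delta\}$. Every $u\in L$ has infinitely many immediate successors in $L$. For $u\notin A$ this follows from the definition of rank. For $u\in A$ it follows from Proposition 6(c).

Starting at $t$, pass to immediate successors within $L$ until first reaching a node $u$ with $c(u)=0$; possibly $u=t$. Then $\rho(u)=\rho(t)$. For each of the infinitely many $m$ with $u^\frown m\in L$, we have
$$c(u^\frown m)=\delta+\delta>\delta+\operatorname{rk}_A(u^\frown m).$$
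Lemma 7 gives $t'\in A$ extending $u^\frown m$ with $c(t')>\delta$ and $\rho(t')=\rho(t)^\frown m$. By Proposition 6(b), both $(p,t')$ and $(q,t')$ are ready. So $m\in N(p,t)\cap N(q,t)$.

For the last assertion, take $q=p$ and use Proposition 6(a). ∎

**Lemma 9.** *There is a partition of $\omega$ into consecutive nonempty finite intervals $I_0,I_1,\dots$ such that, for every ready pair $(p,s)$, the set $N(p,s)$ meets almost all $I_n$.*

*Proof.* Let
$$\mathcal N=\{X\subseteq\omega:\ N(p,s)\setminus X\text{ is finite for some ready }(p,s)\}.$$
This family is analytic, closed upwards, and invariant under finite changes. By the topological zero–one law, it is meagre or comeagre.

We use the standard description of comeagre sets [BJ, §2.2]. If $\mathcal C\subseteq\mathcal P(\omega)$ is comeagre, there are an interval partition $(I_n)$ and a set $w\subseteq\omega$ such that $\mathcal C$ contains every set agreeing with $w$ on infinitely many $I_n$.

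Suppose that $\mathcal N$ is comeagre, and apply this description to it. By upward closure, every union of infinitely many $I_n$ belongs to $\mathcal N$. Take a continuous family $(a_x)_{x\in2^\omega}$ of infinite, pairwise almost disjoint subsets of $\omega$, and put
$$X_x=\bigcup_{n\in a_x}I_n.$$
These sets are pairwise almost disjoint and belong to $\mathcal N$.

By Jankov–von Neumann uniformization [K, 18.1], there is a Baire measurable choice of ready pairs $(p_x,s_x)$ with $N(p_x,s_x)\setminus X_x$ finite. On some Cantor set $C\subseteq2^\omega$, the map $x\mapsto p_x$ is continuous and $s_x$ has a constant value $s$.

Since $c(s)>\delta$, we can apply Proposition 6(d) and then Lemma 7 with $\beta=0$. We obtain distinct $x,y\in C$ and a node $t\supseteq s$ with
$$t\in B(p_x,p_y),\qquad \rho(t)=\rho(s).$$
Then $N(p_x,t)\subseteq N(p_x,s)$ and $N(p_y,t)\subseteq N(p_y,s)$. By Lemma 8, $X_x\cap X_y$ is infinite, a contradiction.

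Thus $\mathcal N$ is meagre. Apply the description to its complement, obtaining new $(I_n)$ and $w$. Suppose that $(p,s)$ is ready and $N(p,s)$ misses infinitely many $I_n$. Then $N(p,s)\cup w$ belongs to $\mathcal N$ and agrees with $w$ on those intervals, which is impossible. ∎

## 6. Proof of the Theorem

Take the intervals from Lemma 9, and define $z(m)=n$ for $m\in I_n$. Set
$$h=\Phi(d)=z\circ\rho(g).$$
The map $\Phi$ is continuous and coded in $V$. If $\tau$ enumerates $\{n:c(g{\restriction}n)=0\}$, then $h=z\circ g\circ\tau$.

**Claim 1.** *It is forced that $\dot h$ is strongly dominating.*

Given $f\in V$, put $f'(u)=\max I_{f(z\circ\rho(u))}$. If $n=\tau(j)$, then $z\circ\rho(g{\restriction}n)=h{\restriction}j$. For large $j$, Lemma 3 gives $g(n)>f'(g{\restriction}n)$. Hence $h(j)=z(g(n))>f(h{\restriction}j)$.

**Claim 2.** *For every $p$ and $k$ there are $\sigma$ and $f$, with $|\sigma|\ge k$, such that each $\eta\in H(\sigma,f)$ is forced to be an initial segment of $\dot h$ by some extension of $p$.*

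Let
$$T=\{z\circ\rho(s):(p,s)\text{ is ready}\}.$$
By Lemma 8, $T$ is nonempty. By Lemma 9, every member of $T$ has almost all its immediate successors in $T$. So $T$ contains some $H(\sigma,f)$ with $|\sigma|\ge k$. If $(p,s)$ is ready, then $(p,p,s)\in\mathrm{Pos}$. Hence some extension of $p$ forces $s\subseteq\dot g$, and with it $z\circ\rho(s)\subseteq\dot h$. This proves the claim.

**Genericity.** The conditions of $\mathbb D_{\rm tree}$ in $V$ that have $h$ as a branch form a filter. Indeed, the intersection of two of them is a condition whose stem is the longer of the two stems. It remains to show that this filter meets every dense set $D\in V$.

Let $\Sigma$ be the set of stems of members of $D$. For each $\eta\in\Sigma$, choose $U_\eta\in D$ with stem $\eta$. Since each node has finitely many initial segments, there is a single function $f^*$ such that
$$H(\eta,f^*)\subseteq U_\eta\qquad\text{for all }\eta\in\Sigma.$$

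Let $p_0\in\mathbb P$. By Claim 1, there are $p\le p_0$ and $k$ such that
$$p\Vdash\forall j\ge k\quad\dot h(j)>f^*(\dot h{\restriction}j).$$
Take $\sigma,f$ from Claim 2 for $p$ and $k$. The tree generated by $H(\sigma,f)$ has an extension in $D$. The stem $\eta$ of that extension lies in $\Sigma\cap H(\sigma,f)$, and $|\eta|\ge k$. By Claim 2, some $q\le p$ forces $\eta\subseteq\dot h$. Then $q$ forces $\dot h\in[\eta,f^*]$, so it forces $\dot h$ to be a branch of $U_\eta\in D$.

Since $p_0$ and $D$ were arbitrary, $\dot h$ is forced to be $\mathbb D_{\rm tree}$-generic over $V$. ∎
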